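\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ISF}{ISF}
\DeclareMathOperator{\gap}{gap}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\CeP}{\mathsf{C_{=}P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}

\begin{document}

\title{Graphs whose chromatic polynomials have only integer roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a graph \emph{integral} if all roots of its chromatic polynomial are integers. A perfect elimination ordering makes a graph integral, but it has been known since 1975 that there are other integral graphs, and describing them all has been an open problem. We show that recognizing integral graphs is complete for the counting class $\CeP$. So, unless the polynomial hierarchy collapses, they cannot be characterized by the presence or the absence of any structure that can be checked efficiently. We also prove that every graph on $n$ vertices is an induced subgraph of an integral graph on $n^{O(1)}$ vertices. This answers a question of Dmitriev from 1980, who asked whether integral graphs can have chordless cycles of every length. The same construction shows that it is $\CeP$-complete to decide whether two graphs have the same chromatic polynomial, even when one of them is chordal.
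\end{abstract}

\section{Introduction}

We prove two theorems about the graphs whose chromatic polynomial factors completely over the integers. We begin with the definitions and with what was known.

All graphs are finite and simple, and $[n]=\{1,\dots,n\}$. The \emph{chromatic polynomial} $P(G,t)$ counts the proper colorings of $G$ with $t$ colors.

\begin{defn}
A polynomial is \emph{split} if it is monic and all its roots are integers. A graph $G$ is \emph{integral} if $P(G,t)$ is split.
\end{defn}

The standard reason for a graph on $[n]$ to be integral is that $1,\dots,n$ is a \emph{perfect elimination ordering} (PEO), meaning that the smaller neighbors of each vertex form a clique. The graphs that have a PEO are the chordal graphs. Hallam and Sagan explained the resulting factorization using the generating function $\ISF(G,t)$ for increasing spanning forests. Hallam, Martin and Sagan gave a combinatorial proof and extended it to simplicial complexes and labeled multigraphs.

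\begin{thm}[\cite{HS,HMS}]\label{HS}
Let $G$ be a graph on $[n]$ in which vertex $k$ has $e_k$ smaller neighbors. Then $\ISF(G,t)=\prod_k(t+e_k)$. This polynomial equals $(-1)^nP(G,-t)$ if and only if $1,\dots,n$ is a PEO.
\end{thm}

Braun, Kretz, Walter and Walter \cite{BKWW} conjectured that every integral graph is chordal. Read \cite{Read} observed that this is false. If $G$ is obtained from $K_6$ by subdividing one edge, then $G$ has a chordless $4$-cycle, and yet
\begin{equation}\label{read}
P(G,t)=t(t-1)(t-2)(t-3)^3(t-4).
\end{equation}
Two problems came out of this example. The first is to characterize the integral graphs; see Cameron and Morgan \cite[\S6]{CM}. The second is a question of Dmitriev \cite{Dm}: for every $n\ge4$, is there an integral graph with a chordless cycle of length $n$? Examples for small $n$ were found by Dong and Koh \cite{DK}, by Dong, Teo, Koh and Hendy \cite{DTKH}, and by Hern\'andez and Luca \cite{HL}, whose examples come from solutions of the Prouhet--Tarry--Escott problem. As far as we know, only finitely many lengths had been obtained.

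The dual problem has a clean answer. Kung and Royle \cite{KR} proved that a bridgeless graph has only integer flow roots precisely when it is the dual of a planar chordal graph. Zhang and Dong \cite{ZD} recently showed that it is enough for the flow roots to be real. For the chromatic polynomial the situation turns out to be very different.

\begin{thm}\label{universal}
Every graph on $n$ vertices is an induced subgraph of an integral graph on $n^{O(1)}$ vertices.
\end{thm}

Taking a cycle answers Dmitriev's question for all $n$. More generally, no induced subgraph is an obstruction to integrality.

For the second theorem, recall that a decision problem belongs to $\CeP$ if it asks whether two $\#\mathsf P$ counting functions are equal \cite{Wagner,FFK}. Hardness refers to polynomial-time many-one reductions.

\begin{thm}\label{hard}
\begin{enumerate}[label=(\alph*)]
\item Deciding whether a graph is integral is $\CeP$-complete.
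\item Deciding whether all roots of $P(G,t)$ are real is $\CeP$-hard.
\item Deciding whether $P(G,t)=P(G',t)$ is $\CeP$-complete, even if $G'$ is required to be chordal.
\end{enumerate}
\end{thm}

\begin{cor}\label{PH}
If any of these three problems lies in the polynomial hierarchy $\PH$, then $\PH$ collapses.
\end{cor}

A statement such as ``$G$ is integral if and only if it has an ordering, a labeling or a decomposition with certain efficiently checkable properties'' would put the problem in $\NP$. A characterization by efficiently recognizable obstructions would put it in $\mathsf{coNP}$. Corollary~\ref{PH} excludes both, along with any bounded nesting of such conditions. This use of $\CeP$ to rule out a combinatorial description follows Ikenmeyer, Pak and Panova \cite{IPP} and Chan and Pak \cite{CP}.

Both theorems come from one construction. In Section~\ref{lists} we pass to list colorings and show how pendant vertices give a color a weight which is a rational function of $t$. Using a clique to name colors is standard, and underlies the biclique calculations in \cite{CM}. Simulating weights by small graphs is also standard; see Sokal \cite{Sokal} and Goldberg and Jerrum \cite{GJ}.

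Section~\ref{sums} is purely algebraic. Its main result, Proposition~\ref{radix}, uses a two-dimensional radix expansion to write functions with exponentially large coefficients exactly as sums of polynomially many weights.

In Section~\ref{isolate} we build a graph with a distinguished vertex, the hub, such that changing the color of the hub changes the number of colorings by a known split factor times a number that is hard to compute. All unwanted terms cancel, in the spirit of Valiant's gadgets for the permanent \cite{Valiant}.

In Section~\ref{factor} we weight the colors of the hub so that the chromatic polynomial splits exactly when the hard number is $1$. Section~\ref{proofs} deduces the theorems above and ends with some questions.

\section{Lists and weights}\label{lists}

In this section we set up the language used in the rest of the paper. We write $(x)_j=x(x-1)\cdots(x-j+1)$, and $[\mathcal S]$ is $1$ or $0$ according as the statement $\mathcal S$ is true or false.

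The colors $1,\dots,t$ will be called \emph{ordinary}. We also allow finitely many \emph{extra} colors.

\begin{defn}
A \emph{list graph} $\Gamma$ is a graph in which every vertex $v$ has a list $\Lambda(v)$. The list consists of all ordinary colors outside a fixed finite set, together with a fixed set of extra colors. For large $t$, let $L(\Gamma,t)$ be the number of proper colorings in which every vertex receives a color from its list.
\end{defn}

Suppose that $N$ extra colors occur, and that every ordinary color missing from a list is at most $Q$. Form a graph $\widehat\Gamma$ by adding to $\Gamma$ a clique whose vertices are the $N$ extra colors and the colors $1,\dots,Q$, and joining each $v\in V(\Gamma)$ to those that are not in $\Lambda(v)$. Note that $\Gamma$ is an induced subgraph of $\widehat\Gamma$.

\begin{lem}\label{palette}
The function $L(\Gamma,t)$ is a monic integer polynomial of degree $|V(\Gamma)|$, and
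\[
P(\widehat\Gamma,t+N)=(t+N)_{N+Q}\,L(\Gamma,t).
\]
If $\widehat\Gamma$ has $\nu$ vertices, then the roots of $L(\Gamma,t)$ have absolute value at most $2\nu^2$.
\end{lem}

\begin{proof}
Inclusion-exclusion over the edges gives the first statement. The formula follows by coloring the clique first. If $\widehat\Gamma$ has $E$ edges, then by Whitney's broken circuit theorem \cite{Whitney} the coefficient of $t^{\nu-j}$ in $P(\widehat\Gamma,t)$ has absolute value at most $\binom Ej\le E^j$. So the roots of $P(\widehat\Gamma,t)$ have absolute value at most $2E\le\nu^2$, and $N\le\nu$.
\end{proof}

Thus $\widehat\Gamma$ is integral exactly when $L(\Gamma,t)$ is split. Throughout the paper we put
\[
u=\frac1t,\qquad \rho_r=1+\frac1{t-r}\quad(r\in\Z).
\]

\begin{defn}
A \emph{unit} is a quotient of two split polynomials. A \emph{weight} is a product $y=\rho_{r_1}\cdots\rho_{r_l}$, possibly empty. Its \emph{index} is $\max r_i$ and its \emph{size} is $l+\max|r_i|$.
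\end{defn}

A polynomial which is a unit is split. Products of weights telescope: for every integer $j\ge0$,
\begin{equation}\label{string}
1+\frac{j}{t-r}=\rho_{r}\,\rho_{r-1}\cdots\rho_{r-j+1}
\end{equation}
is a weight of index at most $r$.

Let $v$ be a vertex whose list has $t-q$ elements, let $a\in\Lambda(v)$, and let $r\le q+2$. A \emph{pendant} is a new vertex, adjacent only to $v$, whose list consists of $\Lambda(v)\setminus\{a\}$ and $q+2-r$ new extra colors. Once $v$ has been colored, the pendant can be colored in
\[
t-r+[v\text{ has color }a]
\]
ways. Attaching one pendant for each factor of a weight proves the following.

\begin{lem}\label{pendant}
Suppose that $|\Lambda(v)|=t-q$, that $a\in\Lambda(v)$, and that $y=\rho_{r_1}\cdots\rho_{r_l}$ has index at most $q+2$. Then one can attach $l$ pendants to $v$ so that the number of ways to color them is $y\prod_i(t-r_i)$ if $v$ has color $a$, and is $\prod_i(t-r_i)$ otherwise.\qed
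\end{lem}

We describe this operation as \emph{giving the color $a$ the weight $y$ at $v$}. It replaces $L(\Gamma,t)$ by a split polynomial times a weighted count of colorings.

\begin{exa}
Take one vertex $v$ with list $[t]$, and give color $1$ the weight $\rho_{-2}$. The weighted count is
\[
t-1+\rho_{-2}=\frac{(t+1)^2}{t+2},
\]
so $L(\Gamma,t)=(t+1)^2$. Here $N=4$ and $Q=1$. The graph $\widehat\Gamma$ is $K_6$ with one edge subdivided, and Lemma~\ref{palette} gives \eqref{read}.
\end{exa}

\section{Sums of weights}\label{sums}

The example shows that a sum of weights can have an unexpected factorization. In this section we find enough such sums for our purposes. Every proof is an algorithm, and in running times all integer parameters are counted in unary, except for coefficients of polynomials.

A unit of the form
\[
w=\prod_{i=1}^l\frac{t-a_i}{t-b_i}
\]
will be called \emph{balanced} of \emph{length} $l$. By \eqref{string}, each factor is either a weight or the inverse of one. So for any finite family of balanced units, there is a weight $y$ whose product with each member of the family is a weight: multiply together the inverses of all factors with $a_i>b_i$. The sizes of $y$ and of these products are polynomial in the number of factors and in the largest $|a_i|$ or $|b_i|$.

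\begin{lem}\label{telescope}
Suppose that $w_i=w_{i-1}\bigl(1+c_i/(t-r_i)\bigr)$ for $i\in[l]$. Then
\[
(l+1)w_l-w_0=\sum_{i=1}^l w_{i-1}\Bigl(1+\frac{(i+1)c_i}{t-r_i}\Bigr).
\]
In particular, if $w$ is a balanced unit of length $l$, then $l+1-w$ is a sum of $l$ balanced units.
\end{lem}

\begin{proof}
The $i$th summand equals $(i+1)w_i-iw_{i-1}$. For the last statement take $w_0=w$, and remove its factors one at a time so that $w_l=1$.
\end{proof}

We call these $l$ units the \emph{complements} of $w$.

The first proposition lets a vertex with about $t$ colors of weight $1$ behave as though all of them had weight $y$.

\begin{prop}\label{ballast}
Let $y=\rho_{r_1}\cdots\rho_{r_l}$ with $l\ge1$, and put $k'=l(l+2)$. There is a number $K'$, polynomial in the size of $y$, with the following property. For all integers $M$ and $n$ with $n\ge K'(|M|+1)$, there are weights $y_1,\dots,y_{k'}$ of index at most $\max(0,r_1,\dots,r_l)$ such that
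\[
y\,(t-M+nu)=t-p+y_1+\dots+y_{k'},\qquad\text{where } p=M+k'-l.
\]
They can be found in time polynomial in $n$ and the size of $y$.
\end{prop}

\begin{proof}
Put $w_i=\rho_{r_1}\cdots\rho_{r_i}$, so that $w_0=1$ and $w_l=y$. Let $\cG$ be the list of the $k'$ weights
\[
w_{i-1}\Bigl(1+\frac j{t-r_i}\Bigr)=w_{i-1}+j(w_i-w_{i-1}),\qquad i\in[l],\quad 0\le j\le l+1 .
\]
It includes every $w_i$. By Lemma~\ref{telescope}, applied to $w_i,w_{i+1},\dots,w_l$, each function $(l+1)y-w_i$ is a nonnegative integer combination of $\cG$. Hence so is $ny+\sum_i\lambda_iw_i$, whenever the $\lambda_i$ are integers and $n\ge(l+1)\sum_i|\lambda_i|$.

Let $\mathcal L$ be the integer span of the $w_i$. For $f\in\mathcal L$ define $Df=t\,(f-f(\infty))$. Since $D1=0$ and
\[
Dw_i-Dw_{i-1}=w_{i-1}+r_i(w_i-w_{i-1}),
\]
the operator $D$ maps $\mathcal L$ to itself, with coefficients that are polynomial in the size of $y$. Also $Dy=ty-t$ has the value $l$ at infinity.

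We look for weights of the form $g(1+m_gu)$, one for each $g\in\cG$, where the $m_g$ are nonnegative integers. The required identity is equivalent to
\[
\sum_g m_g\,g=ny+t\Bigl(Dy-My-\sum_g g+p\Bigr).
\]
By the choice of $p$, the expression in parentheses vanishes at infinity. So the right side is
\[
ny+D\Bigl(Dy-My-\sum_g g\Bigr).
\]
The second term is an integer combination of the $w_i$, and the absolute values of its coefficients have sum at most $|M|+1$ times a polynomial in the size of $y$. The first paragraph now supplies the $m_g$.
\end{proof}

For a Laurent series $f=\sum_jf_ju^j$ and a number $C\ge1$, define
\[
\|f\|_C=\sum_j|f_j|C^{-j}.
\]
This norm is submultiplicative. If $\varphi$ is a polynomial in $u$, then $\varphi(0)$ denotes its constant term. For $d\ge1$ put
\[
k(d)=\sum_{a,b\ge0,\ a+b\le d}(a+b+1).
\]
In the next result, it will be important that the number of summands does not depend on $C$.

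\begin{prop}\label{radix}
Let $d$ and $C$ be positive integers, and let $k=k(d)$. In time polynomial in $d$ and $C$ one can find a nonempty weight $y$ and a polynomially bounded number $K$ with the following property. Suppose that $\varphi\in\Z[u]$ has degree at most $d$, and that
\[
\varphi(0)\ge K,\qquad \|\varphi-\varphi(0)\|_C\le\varphi(0).
\]
Then $y\,(k+u\varphi)$ is a sum of $k$ weights of index at most $K$. They can be found in time polynomial in $d$, $C$ and $\varphi(0)$.
\end{prop}

\begin{proof}
Put $R=4(d+1)C$, and let $x=1+u$ and $X=1+Ru$. These satisfy
\begin{equation}\label{carry}
Rx=X+(R-1).
\end{equation}
Let $\cG$ be the list containing, for each $a+b\le d$, the balanced unit $x^aX^b$ and its $a+b$ complements. Then $\cG$ has $k$ members, their sum is $k$, and one of them is $1$. Choose a nonempty weight $y$ such that $yg$ is a weight for all $g\in\cG$. Let $K$ be at least $2(d+1)d^2R$, and at least the index of every $yg$.

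It is enough to write $\varphi=\sum_g m_g\,g$ with nonnegative integers $m_g$, for then
\[
y\,(k+u\varphi)=\sum_{g\in\cG}yg\,(1+m_gu).
\]
Note that $\sum_g m_g=\varphi(0)$, which bounds the sizes of these weights.

Expand $f=\varphi-\varphi(0)$ as an integer polynomial in $x$. For $a=d,d-1,\dots,1$ in turn, and for every $b$, reduce the coefficient of $x^aX^b$ modulo $R$, using \eqref{carry} to carry multiples of $Rx^aX^b$ to the monomials $x^{a-1}X^{b+1}$ and $x^{a-1}X^b$. The result is an expression
\[
f=\sum_{a+b\le d}n_{ab}\,x^aX^b,\qquad n_{ab}\in\Z,\qquad 0\le n_{ab}<R\ \text{ for }a\ge1 .
\]

We must bound the remaining coefficients $n_{0b}$. For a real polynomial $h$ in $u$, let $|h|$ be the sum of the absolute values of its coefficients as a polynomial in $X$. This norm is submultiplicative, with $|X|=1$ and $|u|=2/R$. Also $|x|=1$ by \eqref{carry}. Since $f$ has no constant term,
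\[
|f|\le\frac{2C}{R}\,\|f\|_C\le\frac{\varphi(0)}{2(d+1)} .
\]
There are at most $d^2$ pairs $(a,b)$ with $a\ge1$, so
\[
\sum_b|n_{0b}|=\Bigl|f-\sum_{a\ge1}n_{ab}\,x^aX^b\Bigr|\le\frac{\varphi(0)}{2(d+1)}+d^2R\le\frac{\varphi(0)}{d+1}.
\]
Finally, whenever $n_{0b}<0$, replace each copy of $-X^b$ by the sum of the complements of $X^b$ minus $b+1$. The constants subtracted add up to at most $\varphi(0)$. So $\varphi=\varphi(0)+f$ is a nonnegative integer combination of $\cG$.
\end{proof}

\section{Isolating a hard coefficient}\label{isolate}

In this section we hide a counting problem in a list graph in such a way that it affects just one term of the answer.

\begin{defn}
A \emph{signed system} $\Psi$ consists of variables $x_1,\dots,x_n\in\{0,1\}$ and functions $\psi_1,\dots,\psi_\mu$ with values in $\{-1,0,1\}$, where $n,\mu\ge1$. Each $\psi_g$ has a specified set of at most three variables as its arguments, and every variable is an argument of some $\psi_g$. We define
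\[
\gap(\Psi)=\sum_{x\in\{0,1\}^n}\ \prod_{g=1}^\mu\psi_g(x).
\]
\end{defn}

Fix a signed system $\Psi$ and a graph $G$ on $[n]$, and put $m=n+\mu$. The construction also has two positive integer parameters $k$ and $q$. They satisfy $q\ge2k+q_0$, where $q_0$ is a sufficiently large absolute constant. We abbreviate
\[
\rho=\rho_1=\frac t{t-1},\qquad \pi=1-u^2 .
\]

\medskip\noindent\emph{The core.}
The core consists of a \emph{hub}, one vertex for each variable, and \emph{testers} numbered $1,\dots,\mu$. The variable vertices induce $G$, and all other pairs of core vertices are adjacent.

Tester $g$ \emph{watches} a sequence of $d_g\le4$ core vertices. The first is tester $g-1$, or the hub if $g=1$. The others are the arguments of $\psi_g$. Put
\[
e=m+2\sum_g d_g,\qquad\text{so that } 4\le e\le 9m.
\]

The list of a core vertex consists of the ordinary colors greater than $q$ and some \emph{private} extra colors, which belong to no other core vertex. A core vertex is \emph{lit} in a coloring if it has a private color. The private colors are divided into \emph{classes}. Each class $\alpha$ has a \emph{state} and, except at the hub, a \emph{value} $W(\alpha)$.
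\begin{itemize}
\item The hub has two classes, with states $0$ and $1$, each containing $k$ colors.
\item A variable vertex has two classes, with states $0$ and $1$, each of value $1$.
\item Tester $g$ has one class $\alpha=(s,\tau,\xi)$ for each state $s\in\{0,1,2\}$, each $\tau\in\{0,1,2\}^{d_g}$ and each $\xi\in\{-1,0,1\}^{d_g}$. Its value is
\[
W(\alpha)=9\prod_{i=1}^{d_g}\lambda(\xi_i)+\beta_g(s)\,\gamma_g(\tau_1)\,\psi_g(\tau_2,\dots,\tau_{d_g})\prod_{i=1}^{d_g}\lambda'(\xi_i).
\]
\end{itemize}
Here $\psi_g$ is taken to be $0$ if one of its arguments is $2$, and the other functions are given by the following tables.
\[
\begin{array}{c|ccc}
\xi&-1&0&1\\ \hline
\lambda&\pi&1&1\\
\lambda'&0&1&-1
\end{array}
\qquad\qquad
\begin{array}{l|ccc}
s&0&1&2\\ \hline
\beta_g\ (g<\mu)&1&0&-1\\
\beta_\mu&1&0&0\\
\gamma_1&0&1&0\\
\gamma_g\ (g>1)&1&-1&0
\end{array}
\]
The purpose of the first table is that, for $\chi\in\{0,1\}$,
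\begin{equation}\label{means}
\sum_\xi\lambda(\xi)\pi^{\xi\chi}=2+\pi,\qquad
\sum_\xi\lambda'(\xi)\pi^{\xi\chi}=\chi u^2 .
\end{equation}

Every value is either $1$, or $9\pi^j+\varepsilon$ with $0\le j\le4$ and $\varepsilon\in\{-1,0,1\}$. All of these are sums of balanced units. This is clear for $\varepsilon\ge0$, and for $\varepsilon=-1$ it follows from Lemma~\ref{telescope} because $\pi^{-j}$ has length at most $8$. So there is one weight $y_0$, chosen once and for all, such that every $y_0W(\alpha)$ is a sum of weights. Fix such a sum for each value, and let the class $\alpha$ contain one color for each summand.

\medskip\noindent\emph{The links.}
Let $\alpha$ and $\alpha'$ be classes of two different core vertices $v$ and $v'$. A \emph{link} between $\alpha$ and $\alpha'$ is a new vertex adjacent only to $v$ and $v'$. Its list is $(\Lambda(v)\cup\Lambda(v'))\setminus(\alpha\cup\alpha')$, enlarged by new extra colors to have $t+1$ elements. This is possible since $q\ge2k+q_0$.

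Suppose that $v$ and $v'$ have colors $c$ and $c'$. Then the number of ways to color the link is
\begin{equation}\label{link}
t-1+[c\in\alpha]+[c'\in\alpha']+[c=c']
=(t-1)\,\rho^{[c\in\alpha]+[c'\in\alpha']+[c=c']}\,\pi^{[c\in\alpha][c'\in\alpha']}.
\end{equation}
To check this, note that $c=c'$ is possible only for an ordinary color, and that $(t-1)\rho^2\pi=t+1$.

We put one link between every two classes of different core vertices, with one exception. If $\alpha=(s,\tau,\xi)$ belongs to a tester, and $\alpha'$ is a class with state $\tau_i$ of the $i$th vertex that it watches, then we use $1+\xi_i$ links instead.

Let $h(\alpha)$ be the number of links at the class $\alpha$, and let $h$ be the largest of these numbers. The two classes of the hub have the same number $h_0$ of links, because $\xi_1$ takes the values $1$ and $-1$ equally often for each $\tau_1$.

\medskip\noindent\emph{The pendants.}
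At every core vertex other than the hub, give the colors of each class $\alpha$ the summands of $y_0W(\alpha)$ as weights, each multiplied by $\rho^{h-h(\alpha)}$. The indices of these weights are bounded by an absolute constant, so Lemma~\ref{pendant} applies.

\medskip
This completes the construction. Fix a color for the hub and count the colorings of all the other vertices. Call the result $Z_*$ if the hub has an ordinary color, and $Z_0$ or $Z_1$ if it has a private color with state $0$ or $1$. By symmetry these polynomials do not depend on which such color is used.

\begin{prop}\label{slots}
There are a unit $S$ and polynomials $B,B_0,w\in1+u\Z[u]$ such that $w$ is a unit and
\[
Z_*=SB,\qquad Z_0=SB_0,\qquad Z_1=S\bigl(B_0+\gap(\Psi)\,u^ew\bigr).
\]
They have the following further properties.
\begin{enumerate}[label=(\alph*)]
\item The degrees of $B$, $B_0$ and $w$ are at most a number $d_0$ which is polynomial in $m$ and does not depend on $k$ or $q$.
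\item There is an integer $C$, polynomial in $m$ and $q$, such that $\|B-1\|_C$, $\|B_0-1\|_C$ and $\|w-1\|_C$ are at most $1/2$.
\item If $G$ is complete, then $S$, $B$, $B_0$ and $w$ can be computed in time polynomial in $m$ and $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta$ be the number of vertices other than the hub. It is polynomial in $m$ and does not depend on $k$ or $q$. Let $T$ be the product of the factors $t-r$ coming from the pendants and the factors $t-1$ coming from the links. It is split of degree $\delta-m$. Put $\kappa=y_0\rho^h$.

Sort the colorings by the set $J$ of lit vertices other than the hub, and let $\eta$ be $1$ if the hub is lit and $0$ otherwise. By \eqref{link}, the weights in a class $\alpha$ and the factors $\rho$ from its links together contribute $\kappa W(\alpha)$. Each pair of lit vertices contributes a factor $\pi$, corrected by $\pi^{\xi_i}$ in the exceptional case. So each of the three counts has the form
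\begin{equation}\label{expansion}
T\rho^{\eta h_0}\sum_J F_J\;\kappa^{|J|}\,\pi^{\binom{|J|+\eta}2}\;\Xi_J .
\end{equation}
Here $F_J$ counts the proper colorings, with ordinary colors, of the non-hub core vertices outside $J$, with a factor $\rho$ for each link whose two neighbors have the same color. It depends on $\eta$ but not on the state of the hub. The last factor is
\[
\Xi_J=\sum_{(\alpha_v)_{v\in J}}\ \prod_{v\in J}W(\alpha_v)\prod_{\text{testers }g\in J}\ \prod_{i=1}^{d_g}\pi^{\xi_i\chi_i},
\]
where $\xi$ and $\tau$ are those of the class of $g$, and $\chi_i$ is $1$ if the $i$th vertex watched by $g$ is lit with state $\tau_i$, and $0$ otherwise.

Hold all states fixed and sum over $\tau$ and $\xi$ for each tester. By \eqref{means}, a tester $g\in J$ with state $s_g$ contributes
\begin{equation}\label{two}
9\cdot3^{d_g}(2+\pi)^{d_g}\ +\ u^{2d_g}\,\beta_g(s_g)\,\gamma_g(s_{g-1})\,\psi_g(x).
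\end{equation}
In this formula $s_0$ is the state of the hub and $x$ records the states of the variable vertices. The second term is present only if all the vertices watched by $g$ are lit.

Multiply out the expressions \eqref{two}, and let $I\subseteq J$ be the set of testers for which the second term is chosen. Let $1\le g<\mu$. If $g\in I$ and $g+1\notin I$, then the state $s_g$ appears only in $\beta_g(s_g)$, and the sum over $s_g$ is zero. If $g\notin I$ and $g+1\in I$, then tester $g$ is lit and its state appears only in $\gamma_{g+1}(s_g)$, so again the sum is zero. Therefore only two terms survive: the one in which $I$ is empty, and the one in which $I$ contains every tester.

In the second of these, every core vertex is lit, and the factor $\gamma_1(s_0)$ requires the hub to have state $1$. Since $\sum_s\beta_g(s)\gamma_{g+1}(s)=1$ and $\sum_s\beta_\mu(s)=1$, we obtain
\begin{equation}\label{Xi}
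\Xi_J=\prod_{v\in J}\Omega_v+[\,|J|=m\text{ and the hub is lit with state }1\,]\;u^{e-m}\gap(\Psi),
\end{equation}
where $\Omega_v=2$ for a variable vertex and $\Omega_v=27\cdot3^{d_g}(2+\pi)^{d_g}$ for tester $g$. As $F_J=1$ when $|J|=m$, it follows that
\[
Z_1-Z_0=\gap(\Psi)\,U,\qquad\text{where } U=T\rho^{h_0}\kappa^m\pi^{\binom{m+1}2}u^{e-m}.
\]

Now $U$ is a unit of degree $\delta-e$ in $t$. Write $U=t^{\delta-e}w/w'$, where $w$ and $w'$ are products of factors $1-ru$ with $r\in\Z$. The number of these factors and the integers $r$ are bounded by a polynomial in $m$ alone. Put
\[
S=t^\delta/w',\qquad B=w'u^\delta Z_*,\qquad B_0=w'u^\delta Z_0 .
\]
Deleting the hub, and deleting its color from the lists of its neighbors, shows that $Z_*$ and $Z_0$ are the polynomials of list graphs with $\delta$ vertices. So they are monic of degree $\delta$ by Lemma~\ref{palette}. This proves the three formulas and (a).

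The same lemma shows that each of $B$, $B_0$ and $w$ is a product of at most $d_0$ factors $1-zu$, where the complex numbers $z$ have absolute value at most an integer $R_0$ that is polynomial in $m$ and $q$. Taking $C=4d_0R_0$ gives (b), because $(1+1/(4d_0))^{d_0}<3/2$.

If $G$ is complete, then the core is a clique and $F_J=(t-q-1+\eta)_{m-|J|}$. By \eqref{expansion} and \eqref{Xi}, computing $Z_*$ and $Z_0$ then requires only the elementary symmetric functions of the $\Omega_v$. This proves (c).
\end{proof}

\section{Making the polynomial factor}\label{factor}

The polynomials $B$ and $B_0$ have no reason to factor. In this section we choose weights at the hub which cancel them exactly, provided that $\gap(\Psi)=1$.

\begin{thm}\label{main}
Let $\Psi$ be a signed system with $n$ variables and $\mu$ functions, and let $G$ be a graph on $[n]$. There is a graph $H$ on $(n+\mu)^{O(1)}$ vertices, containing $G$ as an induced subgraph, such that
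\begin{enumerate}[label=(\alph*)]
\item if $\gap(\Psi)=1$, then $H$ is integral, and
\item if $\gap(\Psi)\ne1$, then $P(H,t)$ has a root that is not real.
\end{enumerate}
If $G$ is complete, then one can compute in polynomial time both $H$ and a unit that equals $P(H,t)$ in case (a).
\end{thm}

\begin{proof}
Keep the notation of Section~\ref{isolate}. Put $d=d_0+2e$, and then $k=k(d)$ and $q=2k+q_0$. There is no circularity here, by Proposition~\ref{slots}(a). All these numbers, as well as $C$, are polynomial in $m$.

We will use one more positive integer $c$, to be chosen last. In the rest of the proof, the constants implied by $O(\cdot)$ are bounded by polynomials in $m$ and do not depend on $c$. Define
\[
\Theta=u\,(t-2c)^2=t-4c+4c^2u,\qquad \theta=k+c^2u,\qquad V=2B_0+u^ew .
\]
Note that $\Theta$ is a unit.

\medskip\noindent\emph{Step 1: the total weights.}
Since $B(0)=1$, the Laurent series $(\Theta-\theta V)/B$ in $u$ has integer coefficients. Let $A$ be the sum of its terms of degree less than $2e$. Then
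\begin{equation}\label{division}
\Theta-\theta V=AB+u^eE\qquad\text{for some } E\in u^e\Z[u].
\end{equation}
Put
\[
\omega_*=wA,\qquad \omega_0=\theta w-E,\qquad \omega_1=\theta w+E .
\]
From \eqref{division} we get
\begin{equation}\label{identity}
\omega_*B+\omega_0B_0+\omega_1\bigl(B_0+\gap(\Psi)\,u^ew\bigr)
=w\,\bigl(\Theta+(\gap(\Psi)-1)\,\omega_1u^e\bigr).
\end{equation}

\medskip\noindent\emph{Step 2: estimates.}
By Proposition~\ref{slots}(b) we have $\|1/B\|_C\le2$. So $\|A\|_C$ and $\|u^eE\|_C$ are $O(c^2)$. Every exponent $j$ occurring in $E$ satisfies $j\ge e$, and hence $C^{-2j}\le C^{-(j+e)}$. It follows that
\[
\|E\|_{C^2}\le\|u^eE\|_C=O(c^2).
\]
Since $V(0)=2$, the first terms of our three functions are
\begin{align*}
\omega_*&=t+\bigl(-4c+O(1)\bigr)+\bigl(2c^2+O(c)\bigr)u+\cdots,\\
\omega_i&=k+\bigl(c^2+O(1)\bigr)u+\cdots\qquad(i=0,1).
\end{align*}
We can therefore write
\[
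\omega_*=(t-M+c^2u)+(k+u\varphi_*),\qquad \omega_0=k+u\varphi_0,\qquad \omega_1=k+u\varphi_1 ,
\]
where $M=4c+O(1)$ is an integer. Each $\varphi\in\{\varphi_*,\varphi_0,\varphi_1\}$ is an integer polynomial in $u$ of degree at most $d$, and satisfies
\[
\varphi(0)=c^2+O(c),\qquad \|\varphi\|_{C^2}\le C_1c^2
\]
for an integer $C_1$ that is polynomial in $m$ and independent of $c$. With $C_2=2C_1C^2$, this gives
\[
\|\varphi-\varphi(0)\|_{C_2}\le c^2/2 .
\]

\medskip\noindent\emph{Step 3: the individual weights.}
Let $y$ and $K$ be given by Proposition~\ref{radix} for $d$ and $C_2$. Let $l$, $k'$ and $K'$ be given by Proposition~\ref{ballast} for $y$. None of these depends on $c$. Put $p=M+k'-l$, so that $p=4c+O(1)$. We can now choose $c$, polynomial in $m$, so large that
\begin{itemize}
\item $\varphi(0)\ge\max(K,c^2/2)$ for each of the three polynomials $\varphi$,
\item $c^2\ge K'(|M|+1)$, and
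\item $p-3k-k'$ is at least $q$, at least $K$, and at least the index of $y$.
\end{itemize}
By the two propositions, each of $y\omega_0$ and $y\omega_1$ is a sum of $k$ weights, and $y\omega_*$ is $t-p$ plus a sum of $k+k'$ weights. All these weights have size polynomial in $m$ and index at most $p-3k-k'$.

Remove from the list of the hub all ordinary colors up to $p-k-k'$, leaving the links unchanged. Its list now has $t-(p-3k-k')$ elements, so Lemma~\ref{pendant} allows us to use any of these weights at the hub. Give the $k$ private colors with state $i$ the summands of $y\omega_i$, for $i=0,1$. Give the $k+k'$ smallest remaining ordinary colors the weights occurring in $y\omega_*$. The other $t-p$ ordinary colors have weight $1$.

Call the resulting list graph $\Gamma$, and let $H=\widehat\Gamma$. Then $H$ has polynomially many vertices and contains $G$ as an induced subgraph. If $T'$ is the split polynomial contributed by the pendants at the hub, then Proposition~\ref{slots} and \eqref{identity} give
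\begin{equation}\label{final}
L(\Gamma,t)=T'y\,(\omega_*Z_*+\omega_0Z_0+\omega_1Z_1)
=T'ySw\,\bigl(\Theta+(\gap(\Psi)-1)\,\omega_1u^e\bigr).
\end{equation}

\medskip\noindent\emph{Step 4: the roots.}
If $\gap(\Psi)=1$, then \eqref{final} is a unit. So $H$ is integral by Lemma~\ref{palette}.

Suppose that $\gap(\Psi)\ne1$. For large $j$, consider the monic polynomials
\[
f_0=t^j\Theta=t^{j-1}(t-2c)^2,\qquad f=t^j\bigl(\Theta+(\gap(\Psi)-1)\,\omega_1u^e\bigr)
\]
of degree $j+1$. Since $\omega_1(0)=k\ne0$, their difference has degree exactly $j-e$. As $e\ge4$, the roots of $f$ and of $f_0$ have the same first four power sums. Hence
\[
\sum_z z=4c,\qquad \sum_z z^2(z-2c)^2=0,
\]
where $z$ runs over the roots of $f$ with multiplicity. If these were all real, then each would be $0$ or $2c$, and exactly two would be $2c$. This would give $f=f_0$, a contradiction. So $f$ has a nonreal root. By \eqref{final} it is also a root of $L(\Gamma,t)$, and (b) follows from Lemma~\ref{palette}.

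Finally, the construction used $S$, $B$, $B_0$ and $w$, but never the number $\gap(\Psi)$. So if $G$ is complete, then it runs in polynomial time by Proposition~\ref{slots}(c). The unit in the last assertion is obtained from Lemma~\ref{palette} and \eqref{final} by setting $\gap(\Psi)=1$.
\end{proof}

\section{Universality and hardness}\label{proofs}

We can now prove the results stated in the introduction.

\begin{proof}[Proof (of Theorem~\ref{universal})]
Apply Theorem~\ref{main} to $G$ and the system $\psi_i=x_i$ for $i\in[n]$, whose gap is $1$.
\end{proof}

We use the following facts from Fenner, Fortnow and Kurtz \cite{FFK}. The class $\GapP$ consists of the functions that count the accepting paths minus the rejecting paths of a nondeterministic polynomial-time machine. It contains $\#\mathsf P$ and the integer functions computable in polynomial time. It is closed under subtraction, under uniform sums with exponentially many terms, and under uniform products with polynomially many factors. A language is in $\CeP$ if and only if it is the zero set of a $\GapP$ function.

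\begin{proof}[Proof (of Theorem~\ref{hard})]
We first show that the problems in (a) and (c) belong to $\CeP$. The coefficient of $t^j$ in $P(G,t)$ is $\sum_F(-1)^{|F|}$, summed over the edge sets $F$ whose spanning subgraph has $j$ components. So it is a $\GapP$ function of $(G,j)$. For (c), take the sum of the squares of the coefficients of $P(G,t)-P(G',t)$.

For (a), let $G$ have $n$ vertices. Its integer chromatic roots lie in $\{0,\dots,n-1\}$, so $G$ is integral if and only if $P(G,t)$ divides $((t)_n)^n$. This happens if and only if
\[
\prod_{i=0}^{n-1}(\mathbf C-i\mathbf I)^n=0,
\]
where $\mathbf C$ is the companion matrix of $P(G,t)$. Each entry of this product is an exponential sum of products of $n^2$ values of $\GapP$ functions. Hence the sum of the squares of the entries is a $\GapP$ function that vanishes exactly on the integral graphs.

For hardness, let a language be the zero set of $f\in\GapP$, and take a machine for the function $f+1$. Given an input $\sigma$, the parsimonious form of the Cook--Levin theorem produces a 3-CNF formula whose satisfying assignments correspond bijectively to the computation paths on $\sigma$, with a variable $x_1$ that records acceptance. Let $\Psi$ consist of the indicator functions of the clauses, together with the function $2x_1-1$. Then $\gap(\Psi)=f(\sigma)+1$.

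Apply Theorem~\ref{main} with $G$ complete. The resulting graph $H$ is integral if $f(\sigma)=0$, and has a nonreal chromatic root otherwise. This proves (a) and (b).

For (c), let $P^*$ be the unit computed in Theorem~\ref{main}. The chromatic polynomial of an integral graph with chromatic number $\chi$ has the form $\prod_{i<\chi}(t-i)^{m_i}$ with all $m_i\ge1$. If $P^*$ has this form, let $H'$ consist of $K_\chi$ together with, for each $i$, another $m_i-1$ vertices joined to $i$ vertices of the clique. Then $H'$ is chordal and $P(H',t)=P^*$. If $P^*$ does not have this form, then $f(\sigma)\neq0$, and we let $H'=K_1$. In either case $P(H,t)=P(H',t)$ if and only if $f(\sigma)=0$.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{PH})]
Toda \cite{Toda} proved that $\PH\subseteq\mathsf P^{\#\mathsf P}$. A nondeterministic machine can guess the answers of a $\#\mathsf P$ oracle and check them with a $\CeP$ oracle, so $\PH\subseteq\NP^{\CeP}$. If a $\CeP$-hard problem lies in the level $\Sigma_j^{\mathsf P}$ of the hierarchy, then it follows that $\PH=\Sigma_{j+1}^{\mathsf P}$.
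\end{proof}

It is instructive to compare these results with Theorem~\ref{HS}. The proof of (c) shows that a graph $G$ on $n$ vertices is integral if and only if
\[
(-1)^nP(G,-t)=\ISF(G',t)
\]
for some graph $G'$ on $[n]$. When $G'=G$, this identity is decided by a local condition on triples of vertices. For a general pair $(G,G')$, deciding it is $\CeP$-complete.

The graphs in our reduction have a simple shape: the vertex set is a union of two cliques and an independent set. But the cliques are large, and the construction depends on this. The planar case, on the other hand, is covered by the theorem of Kung and Royle.

\begin{question}
For fixed $k$, can the integral graphs of chromatic number at most $k$ be recognized in polynomial time?
\end{question}

We have made no attempt to minimize the exponent in Theorem~\ref{universal}.

\begin{question}
How many vertices does the smallest integral graph with a chordless cycle of length $n$ have?
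\end{question}

\end{document}
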